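\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Pic}{{\operatorname{Pic}}}
\newcommand{\Fr}{{\operatorname{Fr}}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\title{Abundance of real curves through well distributed points\\
on arbitrary real rational surfaces\\ and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

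\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real rational surface of any degree, and let $D$ be a real divisor class
interior to the cone of free rational curves. On a very general blow-up of the plane,
every real ample class with $K_XD<0$ qualifies. We prove that, for large and
sufficiently divisible $m$, the real curves of a fixed genus in $|mD|$ passing through
a generic well distributed collection of points on a component of $\R X$ are as
numerous as the complex ones, up to an exponential factor. In particular, the two counts
are equivalent in the logarithmic scale for all collections outside a set of
exponentially small measure. For rational curves we prove a similar statement on smooth
real projective varieties of any dimension: a single real solution of the interpolation
problem forces factorially many in higher degrees. No signed count is used. The curves
are glued from pieces of bounded degree along small rational normal curves, with
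estimates independent of the number of pieces.

\medskip\noindent {\bf MSC2020}: Primary 14N10. Secondary 14P05, 14J26, 14M22.

\medskip\noindent {\bf Keywords}: real enumerative geometry, real rational curves,
logarithmic equivalence, balanced normal bundle, gluing.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The number of complex curves of given class and genus through the appropriate number of
generic points does not depend on the points. The number of real curves does, and it
can be zero. A basic question of real enumerative geometry is whether real curves
exist and whether their number grows as fast as that of complex ones. For rational
curves in dimensions two and three, Welschinger \cite{W1,W2} found signed counts which
are independent of the points and bound the number of real curves from below.

Using Mikhalkin's correspondence theorem \cite{M}, Itenberg, Kharlamov and Shustin
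\cite{IKS1,IKS2} showed that the purely real Welschinger invariants of toric del Pezzo
surfaces are positive and logarithmically equivalent to the complex counts. In
\cite{IKS4} they reached all real del Pezzo surfaces of degree at least $2$, up to two
exceptional cases. Brugall\'e \cite{B} computed invariants in degree $1$, and
Brugall\'e and Mikhalkin \cite{BM} treated curves of odd degree in $\PP^3$.
Conjecture 1 of \cite{IKS3} predicts the logarithmic equivalence for ample classes on
the plane blown up at any number of generic real points. The recursions behind the
results just listed are tied to particular varieties. Moreover, the signed count is not
invariant for plane curves of positive genus \cite{IKS1}, and it vanishes for curves of
even degree in $\PP^3$ \cite{W2}.

Here we count the real curves themselves. We prove the logarithmic equivalence on
\emph{every} real rational surface, for every component of its real part and in every
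fixed genus (Theorem \ref{t1}). On very general blow-ups of the plane the result covers
the whole $K$-negative part of the ample cone (Proposition \ref{cone}). For rational
curves we obtain a theorem on arbitrary smooth real projective varieties
(Theorem \ref{t2}).

These theorems require the point constraints to be roughly uniform at one fixed scale.
Nothing is asked at smaller scales, and a random collection satisfies the condition with
probability exponentially close to $1$. Still, we do not treat all generic collections,
and we prove nothing about the signs of the curves. Thus the conjecture of \cite{IKS3}
is not settled here; our results show that, for $K$-negative classes, it can fail only
through cancellation of signs. In the generality of Theorem \ref{t2} some condition on
the points is necessary (Remark \ref{r1}).

The main tool is a gluing operation. Suppose that $n$ rational curves in an $n$-fold,
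each rigidly fixed by its own points, pass through a common point in independent
directions. If this point is replaced by a small triangle, the curves merge, along a
small rational normal curve, into one curve passing through all the points. The count
of parameters is exact, so no coincidence among the points is needed. We perform the
operation at arbitrarily many triangles at once, their size being independent of their
number. A well distributed collection of $r$ points can then be shared among curves of
bounded degree in $r!\,e^{-O(r)}$ ways.

Some ingredients have predecessors. In \cite{IKS3}, factorially many pseudo-holomorphic
curves are constructed near a multiple of one curve, for a specially chosen almost
complex structure and a specially chosen collection of points. Collisions of point
constraints were used in enumerative problems by Gathmann \cite{G} and by McDuff and
Siegel \cite{MS}. Gluing by means of the Fourier decomposition of boundary values
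follows Robbin, Ruan and Salamon \cite{RRS}. Gluing of unboundedly many pieces in the
supremum norm appears in gauge theory, see Tsukamoto \cite{T}. For surfaces with
disconnected real part, invariants in positive genus were found by Shustin \cite{Sh};
they require points on several components.

Section \ref{statements} states the results. Section \ref{gluing} contains the gluing
theorem. In Section \ref{schemes} we distribute the points among the pieces and obtain
the lower bound. Section \ref{proofs} gives the upper bounds and completes the proofs.
A list of notations closes the text.

\section{Real and complex counts: statement of results}\label{statements}

\subsection{The numbers under consideration}\label{numbers}

Let $X$ be a smooth, geometrically connected, real projective variety of dimension
$n\ge2$. Curve classes are taken in $H_2(X;\Z)$ modulo torsion. A non-constant map
$f:\PP^1\to X$ is \emph{free} if $f^*TX$ is globally generated, and \emph{very free} if
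$f^*TX$ is ample. We call $f$ \emph{balanced of capacity $k\ge1$} if it is an immersion
with normal bundle
$$\NN_f\simeq\OO(k-1)^{\oplus(n-1)}\ .$$
If $f$ is real, $f(\R P^1)$ is its \emph{real branch}. For a curve class $\beta$ put
$$r_g(\beta)=\frac{-K_X\beta+(n-3)(1-g)}{n-1}\ .$$
A balanced curve of class $\beta$ has capacity $r_0(\beta)$. Throughout the paper,
$g=0$ unless $n=2$.

\begin{lemma}\label{generic}
Assume that $r=r_g(\beta)$ is an integer and $-K_X\beta\ge2$. For all $\bw$ in a dense
Zariski open subset of $X^r$, the following holds. Up to isomorphism, there are finitely
many maps $f$ of class $\beta$ from smooth connected curves of genus $g$ to $X$ whose
images contain $\bw$. Each of them is a birational immersion whose image is smooth at
$\bw$, and $H^i(\NN_f(-\bw))=0$ for $i=0,1$. If $g=0$, then $f$ is balanced. If $n=2$,
one can also require $f$ to avoid a given finite set and to be transversal to a given
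smooth curve.
\end{lemma}

{\bf Proof}. Let $g=0$. Rational curves of bounded degree through a general point are
free \cite[II.3.10--11]{K1}. Free maps with $r$ marked points form a smooth space of
dimension $nr$, so the evaluation map to $X^r$ is \'etale over a dense open set. We may
discard the images of the loci of smaller dimension where a marked point is critical or
goes to a singular point of the image. The \'etale property then reads
$H^i(\NN_f(-\bw))=0$. Hence $\NN_f$ is torsion free and $f$ is balanced. An immersion of
$\PP^1$ is birational onto its image.

Let $n=2$. At a general member of a family of integral curves of constant geometric
genus, the tangent space to the family embeds in $H^0(\NN_f/\text{torsion})$, where $f$
is the normalization map (Arbarello and Cornalba; see \cite[Section 2]{CH}). So curves
$\Gamma$ of genus $g'$ with $-K_X\Gamma\ge1$ depend on at most $-K_X\Gamma-1+g'$
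parameters. This excludes multiple covers. In class $\beta$ we have
$\deg\NN_f\ge2g$, so a family of dimension $r$ has a torsion free, non-special and base
point free $\NN_f$. All the assertions follow.
\proofend

Such collections $\bw$ are called \emph{generic}. We denote by $N_g(\beta)$ the number
of curves in Lemma \ref{generic}. For $\bw\subset\R X$, we denote by $R_g(\beta,\bw)$
the number of real ones among them.

\subsection{Uniform collections}\label{uniform}

A \emph{domain} is a compact connected $n$-dimensional smooth submanifold
$F\subset\R X$, possibly with boundary. The main example is a connected component of
$\R X$. Fix a Riemannian metric on $F$. A collection of $r$ points of $F$ is
\emph{$(\lambda,\eta)$-uniform} if every ball of radius $\eta$ in $F$ contains at least
$\lambda\eta^nr$ and at most $\lambda^{-1}\eta^nr$ of its points.

\subsection{Main results}\label{main}

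By a real rational surface we mean a smooth real projective surface which is rational
over $\C$. Let $\Fr(X)\subset\Pic(X)\otimes\R$ be the convex cone generated by the
classes of complex free rational curves on it.

\begin{theorem}\label{t1}
Let $X$ be a real rational surface, $F$ a connected component of $\R X$, and $D$ a real
divisor class in the interior of $\Fr(X)$. There is an integer $m_0\ge1$ with the
following property. For any $g\ge0$ and $\lambda>0$ there are $\eta_0,C>0$ such that
\begin{equation}\label{e1}
e^{-Cm}m^{r}\le R_g(mD,\bw)\le N_g(mD)\le e^{Cm}m^{r},\qquad r=-mK_XD-1+g\ ,
\end{equation}
for every multiple $m\ge C$ of $m_0$ and every generic collection $\bw$ of $r$ points of
$F$ which is $(\lambda,\eta)$-uniform for some $\eta\le\eta_0$. If $X$ is the plane
blown up at distinct real points, one can take $m_0=1$.
\end{theorem}

The surface need not be general, and $K_X^2$ is arbitrary. On the surfaces usually
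considered, the hypothesis on $D$ is explicit.

\begin{proposition}\label{cone}
Suppose that, over $\C$, the surface $X$ is a del Pezzo surface or the plane blown up at
any number of very general points. Then every ample class $D$ with $K_XD<0$ lies in the
interior of $\Fr(X)$.
\end{proposition}

The condition $K_XD<0$ cannot be dropped, since otherwise no rational curve of class
$mD$ passes through a general point.

\begin{corollary}\label{c1}
Let $X,F,D,m_0$ be as in Theorem \ref{t1}, let $g\ge0$, and let $\mu$ be a probability
measure on $F$ with positive continuous density. Let $m\to\infty$ through multiples of
$m_0$. Then
\begin{equation}\label{e2}
\log R_g(mD,\bw_m)=-K_XD\cdot m\log m+O(m)=\log N_g(mD)+O(m)
\end{equation}
for every sequence of generic collections $\bw_m$ whose empirical measures converge to
$\mu$. If the points are drawn independently according to $\mu$, then, for some
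$C,c>0$ and all large $m$, the inequalities (\ref{e1}) hold with probability at least
$1-e^{-cm}$.
\end{corollary}

In arbitrary dimension we have the following alternative.

\begin{theorem}\label{t2}
Let $X$ be as in Section \ref{numbers}, let $\beta$ be a curve class, and let
$F\subset\R X$ be a domain. Assume that
\begin{itemize}
\item[{\rm (B)}] every point of $F$ lies on the real branch of a real balanced curve of
capacity at least $3$ whose class is a positive multiple of $\beta$.
\end{itemize}
Then for any $\lambda>0$ there are $\eta_0,C>0$ such that, for every $m\ge C$ with
$r=r_0(m\beta)\in\Z$, one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $R_0(m\beta,\bw)=0$ for all generic $\bw\in F^r$;
\item[{\rm (ii)}] $e^{-Cm}m^r\le R_0(m\beta,\bw)\le N_0(m\beta)\le e^{Cm}m^r$ for all
generic $\bw\in F^r$ which are $(\lambda,\eta)$-uniform for some $\eta\le\eta_0$.
\end{enumerate}
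Furthermore, there is $m_0\ge1$ such that, whenever the real branch of a real balanced
curve of class $m_1\beta$ meets $F$, case {\rm (ii)} occurs for all $m\ge C$ with
$m\equiv m_1\bmod m_0$.
\end{theorem}

Suppose that $R_0(\beta,\bw)>0$ for just one generic collection of at least three real
points. The real branches of the curves in (B) then sweep out a non-empty open subset of
$\R X$, and Theorem \ref{t2} applies to every domain contained in it.

\begin{remark}\label{r1}
{\rm In $\PP^3$, general real rational quartics are balanced and sweep out $\R P^3$.
Hence case (ii) occurs for infinitely many even degrees. On the other hand, Koll\'ar
\cite{K2} found, in even degrees, generic real collections lying on no real rational
curve. So the uniformity assumption cannot be removed from Theorem \ref{t2}.}
\end{remark}

\section{Gluing of balanced curves}\label{gluing}

\subsection{Schemes}\label{defs}

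Fix finitely many conjugation-equivariant holomorphic charts $V_\alpha\subset X$, each
identified with a ball in $\C^n$. Fix compact sets $Q_\alpha\subset V_\alpha\cap\R X$
whose interiors cover $\R X$.

A \emph{block} is a real balanced curve $f$, of capacity $k$ say, together with $k$
distinct points $t_1,\dots,t_k\in\R P^1$. These points are its \emph{ends}. An end has a
position $f(t_i)$ and a direction, which is a unit tangent vector of the real branch
there. The sign of a direction will play no role.

Let $v_1,\dots,v_n\in\R^n$ be unit vectors with $|\det(v_1,\dots,v_n)|\ge\delta$. Given
distinct points $q_0,q_1,q_2\in\R^n$, write
$$q_1-q_0=\sum_ja_jv_j,\qquad q_2-q_0=\sum_jb_jv_j,\qquad
\rho=\max(|q_1-q_0|,|q_2-q_0|)\ .$$
We say that the triple is \emph{$\delta$-regular} with respect to $v_1,\dots,v_n$ if
\begin{equation}\label{reg}
|a_j|,\ |b_j|,\ |a_j-b_j|\ge\delta\rho,\qquad |a_jb_l-a_lb_j|\ge\delta\rho^2
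\quad\text{for all }j\ne l\ .
\end{equation}

A \emph{$(\delta,\eps)$-scheme} is a finite family of blocks whose ends are partitioned
into \emph{sites} of two kinds.
\begin{itemize}
\item A \emph{simple site} consists of one end and carries one point $q_0\in\R X$.
\item A \emph{junction} consists of $n$ ends and carries three points
$q_0,q_1,q_2\in\R X$.
\end{itemize}
Each site comes with a chart $V_\alpha$ such that $q_0\in Q_\alpha$. We require every
end to lie within distance $\eps$ of the points of its site. At each junction, the
triple must be $\delta$-regular in the chart with respect to the directions of the $n$
ends. Finally, the graph whose vertices are the blocks and the sites, and whose edges
are the ends, must be connected. Its first Betti number is the \emph{genus} of the
scheme.

\begin{proposition}\label{glue}
Let $\KK$ be a compact set of blocks, and let $\delta>0$. There is $\eps>0$ such that
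every $(\delta,\eps)$-scheme of genus $g$ with blocks in $\KK$ gives rise to a real
holomorphic map $u:\Sigma\to X$ with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $\Sigma$ is a smooth connected real curve of genus $g$, and the class of
$u$ is the sum of the classes of the blocks.
\item[{\rm (2)}] $\Sigma$ is glued, according to the graph of the scheme and
equivariantly, from copies of $\PP^1$ with conjugation-invariant discs removed.
\item[{\rm (3)}] The points carried by a site are images of real points of the
corresponding piece of $\Sigma$.
\end{enumerate}
\end{proposition}

The essential point is that $\eps$ does not depend on the number of blocks.

\subsection{Deformations of a block}

Let $\WW$ be the Banach space of $\C^n$-valued functions on the circle $|z|=1$ with
absolutely summable Fourier series. Let $\WW_+$ and $\WW_-$ be the subspaces of
functions with only non-negative, respectively non-positive, frequencies. They extend
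holomorphically to $|z|<1$, respectively to $1<|z|\le\infty$. We equip these spaces with
the conjugation $e(z)\mapsto\overline{e(\bar z)}$.

Consider a block $(f;t_1,\dots,t_k)$, and choose a chart around each $f(t_i)$. Choose
real M\"obius coordinates $z_i$ vanishing at $t_i$ so that the discs
$\Delta_i=\{|z_i|\le1\}$ are disjoint and $f(\Delta_i)$ lies in the $i$-th chart. Let
$\Omega$ be the complement in $\PP^1$ of the interiors of these discs.

\begin{lemma}\label{block}
For all $e=(e_1,\dots,e_k)\in\WW_-^k$ close to the constants $(f(t_1),\dots,f(t_k))$,
there are a holomorphic map $u:\Omega\to X$, continuous up to the boundary, functions
$\varphi_i\in\WW_+$, and numbers $\zeta_i$ with $|\zeta_i|<1/4$, such that
\begin{equation}\label{bdry}
u(z_i)=\varphi_i(z_i)-\varphi_i(\zeta_i)+e_i(z_i)\quad\text{for }|z_i|=1,\quad
i=1,\dots,k\ .
\end{equation}
They depend holomorphically and equivariantly on $e$. At the central value of $e$, one
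has $u=f|_\Omega$, $\varphi_i=f|_{\Delta_i}$ and $\zeta_i=0$.
\end{lemma}

{\bf Proof}. The real bundle $f^*TX$ is a sum of line bundles of non-negative degree.
In each summand choose a real section without zeros outside $t_1$. As
$H^1(f^*TX)=0$, these $n$ sections are the partial derivatives at $0$ of a real
holomorphic family of maps $f_h:\PP^1\to X$, $h\in(\C^n,0)$, with $f_0=f$.

Let ${\mathcal A}$ be the Banach space of continuous maps $h:\Omega\to\C^n$ which are
holomorphic in the interior and have boundary values in $\WW$. For small
$h\in{\mathcal A}$ put $u(t)=f_{h(t)}(t)$. Since absolutely summable Fourier series form
a Banach algebra, the boundary values of $u$ belong to $\WW$ and depend holomorphically
on $h$. Write the $i$-th one as $\varphi_i+\nu_i$, where $\varphi_i\in\WW_+$ and $\nu_i$
has strictly negative frequencies. Equation (\ref{bdry}) says that $\Psi(h,\zeta)=e$,
where
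$$\Psi(h,\zeta)=\big(\varphi_i(\zeta_i)+\nu_i\big)_{i=1}^k\in\WW_-^k\ .$$

The chosen sections form a frame over $\Omega$. They identify ${\mathcal A}$ with the
space of holomorphic sections $\xi$ of $f^*TX$ over $\Omega$ with boundary values in
$\WW$. The equation $d\Psi_0(\xi,\dot\zeta)=\dot e$ means that each $\xi-\dot e_i$
extends holomorphically to $\Delta_i$, with the value $-\dot\zeta_i\,\partial f/\partial
z_i$ at $t_i$. This is a Cousin problem for the sheaf ${\mathcal T}$ of sections of
$f^*TX$ which are tangent to the curve at $t_1,\dots,t_k$. From the sequence
$$0\to T\PP^1\to{\mathcal T}\to\NN_f(-t_1-\dots-t_k)\simeq\OO(-1)^{\oplus(n-1)}\to0$$
we get $H^1({\mathcal T})=0$. So the problem has a solution for the covering of $\PP^1$
by the interior of $\Omega$ and slightly enlarged discs. Near $\partial\Delta_i$ this
solution differs from $\dot e_i$ by a holomorphic function, and hence it lies in
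${\mathcal A}$.

Thus $d\Psi_0$ is surjective, with finite-dimensional kernel $H^0({\mathcal T})$.
Restrict $\Psi$ to a conjugation-invariant closed complement of the kernel and apply the
inverse function theorem.
\proofend

\subsection{Necks}\label{necks}

Consider a junction with points $q_0,q_1,q_2$ and directions $v_1,\dots,v_n$. Suppose
that $\varphi_j\in\WW_+$ and $|\zeta_j|<1/4$ are given for its $n$ ends, and put
$$\psi_j(y)=\varphi_j(\zeta_j+y)-\varphi_j(\zeta_j)\ .$$
Assume that, for some $\Lambda>1$ and some real $\mu_j$ with
$\Lambda^{-1}\le|\mu_j|\le\Lambda$,
\begin{equation}\label{hyp}
\|\varphi_j\|\le\Lambda,\qquad |\mu_j^{-1}\psi_j'(0)-v_j|\le2\delta'\ .
\end{equation}
Here $\delta'>0$ is a small number depending only on $\delta$ and $n$.

\begin{lemma}\label{neck}
There are $\rho_0,c,C>0$, depending only on $n,\delta,\Lambda$, such that for
$\rho\le\rho_0$ one can find $\tau_j,p_j\in\C$ with
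$$c\rho\le|\tau_j|\le C\rho,\qquad |p_j-p_l|\ge c\quad(j\ne l)\ ,$$
for which the map
\begin{equation}\label{U}
U(t)=q_0+\sum_{j=1}^n\psi_j\Big(\frac{\tau_j}{t-p_j}\Big)
\end{equation}
sends $\infty,0,1$ to $q_0,q_1,q_2$. At $t=0,1$ all arguments of the $\psi_j$ are
$O(\rho)$. The numbers $\tau_j,p_j$ depend holomorphically and equivariantly on the data
$(\varphi_l,\zeta_l)_{l=1}^n$.
\end{lemma}

{\bf Proof}. The map $G(y)=\sum_j\psi_j(y_j)$ is holomorphic and uniformly bounded on
the polydisc of radius $1/2$. By (\ref{hyp}), $dG_0$ has a uniformly bounded inverse.
So $G$ is invertible near $0$, on a neighborhood of uniform size. Put
$y=G^{-1}(q_1-q_0)$ and $y'=G^{-1}(q_2-q_0)$. Then
$$|\mu_jy_j-a_j|,\ |\mu_jy'_j-b_j|\le C(n,\delta)\delta'\rho+C\rho^2\ .$$
Hence, if $\delta'$ and $\rho_0$ are small, the numbers $\mu_jy_j$ and $\mu_jy_j'$
satisfy (\ref{reg}) with $\delta/2$ in place of $\delta$. Set
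$$\tau_j=\frac{y_jy'_j}{y_j-y'_j},\qquad p_j=\frac{y'_j}{y'_j-y_j}\ .$$
The function $\tau_j/(t-p_j)$ takes the values $0,y_j,y_j'$ at $t=\infty,0,1$. Moreover,
$$p_j-p_l=\frac{y_jy'_l-y_ly'_j}{(y'_j-y_j)(y'_l-y_l)}\ .$$
All the assertions follow.
\proofend

To first order, (\ref{U}) is the rational normal curve through $q_0,q_1,q_2$ with
asymptotic directions $v_1,\dots,v_n$. Put $z_j=\zeta_j+\tau_j/(t-p_j)$. The set
$|z_j|>1$ is a disc of diameter $O(\rho)$ containing $p_j$. For small $\rho$, these $n$
discs have disjoint closures, and their complement contains $0,1,\infty$. We call this
complement the \emph{neck}. The map $U$ is defined on the neck, and on its $j$-th
boundary circle
\begin{equation}\label{match}
U=\varphi_j(z_j)-\varphi_j(\zeta_j)+\tilde e_j(z_j),\qquad
\tilde e_j(z)=q_0+\sum_{l\ne j}\psi_l\Big(\frac{\tau_l}{p_j-p_l+\tau_j/(z-\zeta_j)}\Big)\ .
\end{equation}
The function $\tilde e_j-q_0$ is holomorphic and $O(\rho)$ on $1/2<|z|\le\infty$.
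Therefore
\begin{equation}\label{small}
\tilde e_j\in\WW_-,\qquad\|\tilde e_j-q_0\|\le C\rho\ .
\end{equation}

\subsection{Proof of Proposition \ref{glue}}

For each block $b=(f;t_1,\dots,t_k)\in\KK$, apply Lemma \ref{block} with each of the
finitely many choices of charts $V_{\alpha_i}$ such that $f(t_i)\in Q_{\alpha_i}$. Choose
$\eps_b>0$ so that, whenever $\|e_i-f(t_i)\|<4\eps_b$ for all $i$, the following holds:
\begin{itemize}
\item the solution is defined, and $u$ is uniformly close to $f$;
\item $\varphi_i$ is bounded and maps $\Delta_i$ into a fixed compact subset of the
chart;
\item $|\varphi_i'(\zeta_i)-f_i'|\le\delta'|f_i'|$, where
$f_i'=\partial f/\partial z_i$ at $t_i$.
\end{itemize}
Consider the blocks which are homotopic to $b$, whose ends have directions within
$\delta'$ of those of $b$, and whose ends have positions so close to those of $b$ that
the next condition holds for all small $\eps$. If $q_0\in Q_\alpha$ is within $\eps$ of
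the $i$-th end, then $f(t_i)\in Q_\alpha$ and $|q_0-f(t_i)|<\eps_b$ in $V_\alpha$. These
blocks form a neighborhood of $b$. Cover $\KK$ by finitely many such neighborhoods, call
their centers \emph{reference blocks}, and let $\eps_1$ be the least of the
corresponding numbers $\eps_b$.

Given a scheme, replace each block by a reference block whose neighborhood contains it.
Our unknown is a family $e$ of elements of $\WW_-$, one for each end. At a simple site we
fix the element to be the constant $q_0$. At a junction we let it vary in the ball of
radius $2\eps_1$ about the constant $q_0$. We give the product of these balls the
supremum norm.

For such $e$, Lemma \ref{block} provides $(\varphi,\zeta)$ at every end. Condition
(\ref{hyp}) holds at every junction, with a constant $\Lambda$ depending only on the
finite set of reference blocks. Since $\rho\le C\eps$, formula (\ref{match}) defines a
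new family $\tilde e$ when $\eps$ is small. The map $e\mapsto\tilde e$ is holomorphic.
By (\ref{small}), it sends the ball of radius $2\eps_1$ into the concentric ball of
radius $C\eps$, where $C$ does not depend on the scheme. By the Cauchy inequality, its
Lipschitz constant on the closed ball of radius $\eps_1$ is at most $C\eps/\eps_1$. So,
for small $\eps$, it is a contraction of this ball. The fixed point is unique, and hence
real.

For the fixed point, take the surface $\Omega$ and the map $u$ of each block. At a simple
site, (\ref{bdry}) extends $u$ holomorphically over the disc, with the value $q_0$ at
the real point $\zeta_i$. At a junction, attach the neck by identifying the coordinates
$z_j$. At each point of the neck, all but at most one of the arguments in (\ref{U}) are
$O(\rho)$. Also $\varphi_j(\zeta_j)=e_j(\infty)=q_0+O(\rho)$ by the definition of
$\Psi$. So $U$ takes values in the chart. Its boundary values agree with those of the
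blocks, by (\ref{bdry}) and (\ref{match}).

We obtain a real curve $\Sigma$ and a continuous equivariant map $\Sigma\to X$. It is
holomorphic away from finitely many analytic circles, and therefore everywhere. The
pieces are planar, so $\Sigma$ has genus $g$. Each site piece is mapped into a
contractible chart, and on each block piece the map is close to $f$. Hence the class is
the sum of the classes of the blocks.
\proofend

\section{Schemes through uniform collections}\label{schemes}

In this section, $F$ and $\beta$ satisfy condition (B) of Theorem \ref{t2}.

\begin{proposition}\label{lower}
There is an integer $P\ge1$ with the following property. Let $f_0$ be a real balanced
curve of capacity $k_0$ and class $m_1\beta$, whose real branch meets $F$. Let
$\lambda>0$ and $g\ge0$, with $g=0$ if $n>2$. Then there are $\eta_0,C>0$ such that
$$R_g(m\beta,\bw)\ge C^{-r}r!$$
whenever $r=r_g(m\beta)\ge C$ is an integer, $r\equiv k_0+g\bmod P$, and $\bw\in F^r$ is
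generic and $(\lambda,\eta)$-uniform for some $\eta\le\eta_0$.
\end{proposition}

We first construct the graph and the blocks of a scheme, leaving empty \emph{slots} for
the points: one at each simple site and three at each junction. Then we fill the slots
with the points of $\bw$ in many ways.

\subsection{Boxes, types and units}\label{boxes}

Put $I=[0,1]$. A \emph{box} is a smooth family $f_y$, $y\in I^{n-1}$, of curves as in
(B) such that $(t,y)\mapsto f_y(t)$ embeds $I\times I^{n-1}$ into $F$. We use the same
word for the image. A box has a capacity, and at each of its points it has a direction,
namely that of $f_y$.

\begin{lemma}\label{lbox}
There are finitely many boxes and numbers $\theta,s_0>0$ with the following property.
For each $x\in F$, some $n$ of these boxes contain the ball of radius $s_0$ about $x$,
and their directions at $x$ have determinant at least $n\theta$ in absolute value.
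\end{lemma}

{\bf Proof}. Let $f$ be as in (B), with $f(t_0)=x$ and $t_0$ real. The bundle
$\NN_f(-t_0)$ is globally generated and has no $H^1$. So the real deformations of $f$
which fix $f(t_0)$ realize an open set of directions at $x$, and they remain balanced.
Choose $n$ of them with independent directions, transversal to $\partial F$ if
$x\in\partial F$. Each of these curves is free. Hence it lies in a real
$(n-1)$-parameter family in which $f_y(t_0)$ runs over a transversal hypersurface; we
take $\partial F$ for this hypersurface if $x\in\partial F$. After an affine change of
the parameter $t$, we obtain $n$ boxes which are neighborhoods of $x$ in $F$. The lemma
follows by compactness.
\proofend

Fix these boxes. A \emph{type} at $x$ is an ordered $n$-tuple of boxes containing $x$
whose directions at $x$ have determinant at least $\theta$ in absolute value. Any unit
vector has a coordinate of absolute value at least $1/n$ in a basis of unit vectors.
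Thus:
\begin{itemize}
\item[(T1)] any unit vector at $x$ can replace one of the $n$ directions of Lemma
\ref{lbox} so that the determinant stays at least $\theta$ in absolute value.
\end{itemize}
Since types can be reordered, (T1) has two consequences:
\begin{itemize}
\item[(T2)] each box containing $x$ occurs in each of the $n$ places of some type at $x$;
\item[(T3)] the graph on the boxes containing $x$, in which the first two entries of
each type are joined, is connected.
\end{itemize}

Let $(B_1,\dots,B_n)$ be a type at $x$, with capacities $k_1,\dots,k_n\ge3$. A
\emph{unit} of this type, \emph{located} at $x$, consists of two junctions and some
simple sites. The $n$ ends of each junction are numbered. The ends of the unit, still
abstract, are arranged in ordered lists, called \emph{loads}, as follows.
\begin{itemize}
\item For $j=1,2$ there is one \emph{spine load} of $B_j$. It consists of the $j$-th ends
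of both junctions, followed by the ends of $k_j-2$ simple sites.
\item For each $j>2$ there are two \emph{leaf loads} of $B_j$, one for each junction.
Such a load consists of the $j$-th end of that junction, followed by the ends of $k_j-1$
simple sites.
\end{itemize}
A load of $B_j$ thus has $k_j$ ends. The \emph{model directions} of both junctions are
the directions of $B_1,\dots,B_n$ at $x$. The number of slots of the unit is
$$6+(k_1-2)+(k_2-2)+2\sum_{j>2}(k_j-1)\ ,$$
and at least a quarter of them are at simple sites. Let $P$ be a common multiple of all
these numbers.

\subsection{Construction of the graph}\label{graph}

The curve $f_0$ is free, so after a small deformation it meets the interior of $F$. Make
it a block $b_0$ with all its ends in $F$.

Let $s>0$ be small, let $\eta\le s/10$, and let $r$ be large in terms of $s$. Until $s$
is fixed at the end of Section \ref{filling}, the constants $c,C$ and those in
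$O(\cdot)$ may depend on the boxes, $b_0$ and $\lambda$, but not on $s$, $\eta$, $r$ or
$\bw$. We begin with $g=0$.

\smallskip

{\it Step 1: locations.} For each end of $b_0$, set aside a point of $\bw$ at distance
at most $s$ from it. The number of remaining points is divisible by $P$. Let
$S\subset F$ be a maximal $s$-separated set, and assign each remaining point to a
nearest element of $S$. By uniformity, each $x\in S$ receives between $cs^nr$ and
$Cs^nr$ points.

Call $x,x'\in S$ \emph{neighbors} if their distance is at most $2s$. The resulting graph
is connected, because $F$ is. Along a spanning tree, going from the leaves to the root,
let each vertex hand fewer than $P$ of its original points to its parent. In this way we
make the number $n_x$ of points assigned to $x$ divisible by $P$ for every $x$. These
points lie within $3s$ of $x$, and $cs^nr\le n_x\le Cs^nr$.

Divide $n_x/P$ portions as evenly as possible among the types at $x$. For each portion,
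create units of the corresponding type, located at $x$, with $P$ slots in total. There
are now exactly $n_x$ slots located at $x$. By (T2), for each box containing $x$, the
number of its spine loads located at $x$ lies between $cs^nr$ and $Cs^nr$. The same holds
for leaf loads if $n>2$.

\smallskip

{\it Step 2: blocks.} Fix a box, of capacity $k$, and one of the two kinds of loads.
There is a constant $K$ such that the image of any subcube of $I^n$ with side between
$Ks$ and $2Ks$ contains at least one and at most $C$ points of $S$. Cut $I^{n-1}$ into
equal cubes of such a size. This cuts the box into \emph{tubes}; points on common
boundaries are assigned to one tube.

Let $M$ be the number of loads under consideration which are located in one tube. Then
$M\ge cs^{n-1}r$. For $\sigma\ge s$, at most $C\sigma s^{n-1}r$ of them have the
coordinate $t$ of their location in a given interval of length $\sigma$. Fix $\sigma>0$,
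independent of $s$, so that this number is less than $M/2k$.

Number the loads by $0,\dots,M-1$ in the order of increasing $t$. For each
$\nu=0,\dots,M-1$, form a new list of $k$ ends by taking the $i$-th end of the load with
number
$$\nu+i\lfloor M/k\rfloor\bmod M,\qquad i=1,\dots,k\ .$$
Every end is used exactly once. The numbers of the loads contributing to one list
differ pairwise by at least $\lfloor M/k\rfloor\ge M/2k$. So the coordinates
$t_1,\dots,t_k$ of their locations differ pairwise by at least $\sigma$. Attach to the
list the block $(f_y;t_1,\dots,t_k)$, where $y$ is the center of the cube. The position
of each end is within $O(s)$ of its location, and its direction is within $O(s)$ of the
direction of the box there.

Do this for all boxes, tubes and kinds of loads. All the blocks obtained, together with
$b_0$, belong to the compact set
$$\KK=\{b_0\}\cup\bigcup_{\text{boxes}}\{(f_y;t_1,\dots,t_k):\ y\in I^{n-1},\ t_i\in I,\
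|t_i-t_j|\ge\sigma\text{ for }i\ne j\}\ ,$$
which does not depend on $s$.

\smallskip

{\it Step 3: connectedness.} A block made from spine loads has exactly two ends at
junctions, which we call \emph{spine ends}. A block made from leaf loads has exactly one
end at a junction. Each junction has exactly two spine ends. So the graph is a disjoint
union of cycles with trees attached, and the edges of the cycles are the spine ends.

Suppose that two spine ends come from the same box and lie on different cycles.
Exchanging their junctions merges the two cycles into one. First perform such exchanges
between ends with the same location, as long as this is possible. After that, all spine
ends with a given box and location lie on one cycle. Every type at $x$ occurs, so by
(T3) all junctions located at $x$ lie on one cycle.

If $2s\le s_0$, any two neighbors lie in a common box. Hence fewer than $|S|$ further
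exchanges, between ends with neighboring locations, leave a single cycle. As $r$ is
large, we can use each end in at most one of these further exchanges. Every end is then
still within $O(s)$ of the location of its site. The directions at each junction are
within $O(s)$ of its model directions.

\smallskip

{\it Step 4: opening the cycle.} Take $x\in S$ within distance $s$ of the first end of
$b_0$, and transport the direction of this end to a unit vector $v$ at $x$. By (T1),
there is a type at $x$ whose first direction can be replaced by $v$ with determinant at
least $\theta$ in absolute value. In one junction of this type located at $x$, replace
the first end by the first end of $b_0$, and the first model direction by $v$. Make the
detached end and the other $k_0-1$ ends of $b_0$ into simple sites, and give them the
$k_0$ points set aside in Step 1. The graph is now a tree.

\smallskip

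{\it Positive genus.} Let $n=2$ and $g>0$. In Step 1, set aside $g$ more points near
some $x\in S$, and after Step 4 add them to the points assigned to $x$. Choose $g$ units
located at $x$. In each of them, merge a simple site of the first spine load and a
simple site of the second into a junction, with the model directions of the unit. Each
merger adds one slot at $x$ and one independent cycle to the graph.

\smallskip

In all cases the graph has genus $g$. For each $x$, the number of empty slots located at
$x$ equals the number of points assigned to $x$, which we still denote by $n_x$. At least
$n_x/5$ of these slots are at simple sites.

\subsection{Filling the slots}\label{filling}

For each $x\in S$, choose a chart such that $Q_\alpha$ contains the ball of radius $3s$
about $x$. Fill the junctions located at $x$ one after another, and then fill the simple
sites arbitrarily. At a junction, choose $q_0$ arbitrarily, and then $q_1$ and $q_2$
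subject to
\begin{equation}\label{slabs}
|a_j|,\ |b_j|,\ |a_j-b_j|\ge hs,\qquad|a_jb_l-a_lb_j|\ge h^2s^2\quad(j\ne l)\ .
\end{equation}
Here $h>0$ is a small constant, and $a_j,b_j$ are computed as in Section \ref{defs},
from the model directions normalized in the chart.

Given $q_0$, conditions (\ref{slabs}) exclude for $q_1$ a union of $n$ slabs of
thickness $O(hs)$. Given $q_0$ and $q_1$, they exclude for $q_2$ a union of
$2n+\binom n2$ such slabs; for the last condition we use $|a_j|\ge hs$. Assume that
$\eta\le hs$. The part of a slab within $3s$ of $x$ is covered by $O(h(s/\eta)^n)$ balls
of radius $\eta$. By uniformity it contains at most $Chs^nr\le C'hn_x$ points of $\bw$.

Fix $h\le1/10$, independent of $s$, so that at most $n_x/10$ points are excluded at each
choice. While junctions are being filled, at least $n_x/5$ points remain unused. Hence at
every choice at least half of the unused points are allowed, and the number of fillings
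is at least
\begin{equation}\label{count}
\prod_{x\in S}2^{-n_x}n_x!\ \ge\ (2|S|)^{-r}(r-k_0)!\ .
\end{equation}

Since $\rho=O(s)$, each triple is $2\delta$-regular with respect to the model
directions, for some $\delta>0$ independent of $s$. For small $s$ it is $\delta$-regular
with respect to the actual directions. Let $\eps$ be given by Proposition \ref{glue} for
$\KK$ and $\delta$. Neither of these depends on $s$. So we can now fix $s$ small enough
for every filling to be a $(\delta,\eps)$-scheme, and we put $\eta_0=hs$.

\subsection{Proof of Proposition \ref{lower}}

By Proposition \ref{glue}, each filling gives a real map of genus $g$ through $\bw$. Let
us determine its class $\gamma$. Suppose that the scheme has $A$ blocks, $J$ junctions
and $E$ simple sites. Then $r=3J+E$. There are $nJ+E$ ends, so $A=(n-1)J+1-g$. A block
of capacity $k$ has anticanonical degree $(n-1)k-(n-3)$. Therefore
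$$-K_X\gamma=(n-1)(nJ+E)-(n-3)A=(n-1)r-(n-3)(1-g)\ .$$
As $\gamma$ is a multiple of $\beta$, we get $\gamma=m\beta$. By Lemma \ref{generic},
the map is the normalization of one of the curves counted by $R_g(m\beta,\bw)$, and this
curve determines the preimages of the points of $\bw$.

It remains to bound the number of fillings which give the same curve. By properties (2)
and (3) in Proposition \ref{glue}, the slots are marked points of $\R\Sigma$. The
one-manifold $\R\Sigma$, with these points labeled by the slots, is determined up to
homeomorphism by two sets of choices. The first is the cyclic order of the removed discs
and the marked points on the real circle of each piece. The second is one of the two
ways of matching the real points along each gluing circle. The graph has $O(r)$ vertices,
of bounded valency, so there are at most $C^r$ possibilities.

Two fillings with the same choices and the same curve differ by a permutation of the
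slots induced by a homeomorphism of $\R\Sigma$. Since $\R\Sigma$ has at most $g+1$
components, there are at most $(2r)^{g+1}$ such permutations. Thus each curve comes
from at most $C^r(2r)^{g+1}$ fillings. Together with (\ref{count}), this proves the
proposition.
\proofend

\section{Proof of the abundance statements}\label{proofs}

\subsection{Upper bounds}

\begin{lemma}\label{upper}
Assume that $-K_X\beta>0$, and that either $g=0$, or $X$ is a rational surface and
$\beta$ is nef. Then there is $C$ such that $N_g(m\beta)\le e^{Cm}m^r$ for all large $m$
with $r=r_g(m\beta)\in\Z$.
\end{lemma}

{\bf Proof}. Let $g=0$. Embed $X$ in a projective space, where it is cut out by forms of
degree $q$, and let $d$ be the degree of $m\beta$. Tuples of binary forms of degree $d$
form a projective space $\PP$ of dimension $O(m)$. Those satisfying the equations of $X$
are defined in $\PP$ by equations of degree $q$. Let $Y$ be the union of the irreducible
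components of this locus which contain free maps of class $m\beta$. It has pure
dimension $(n-1)r+3$. By the refined B\'ezout theorem \cite[Section 12.3]{F},
$\deg Y\le q^{\dim\PP}\le e^{Cm}$.

For each $w_i\in\bw$, choose $n$ linear forms vanishing at $w_i$ and giving local
coordinates on $X$ there. Put $(t_1,t_2,t_3)=(0,1,\infty)$. On
$Y\times(\PP^1)^{r-3}$, which has dimension $nr$, impose the $nr$ equations saying that
these forms vanish at $f(t_i)$. Each curve counted by $N_0(m\beta)$ gives an isolated
solution. The equations are sections of globally generated line bundles, so the number
of isolated solutions is at most their intersection number \cite[Section 12.2]{F}. This
number is $(nd)^{r-3}\deg Y\le e^{Cm}m^r$.

For surfaces and arbitrary $g$ we use the argument of \cite[Lemma 5]{IKS2}. After
blowing up some points, which does not decrease the count, $X$ is an iterated blow-up of
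$\PP^2$. So it deforms to the blow-up of $\PP^2$ at general points. By Lemma
\ref{generic}, all the curves counted persist under this deformation, and we may assume
that $X$ is such a general blow-up. Write $\beta=dL-\sum a_iE_i$ in the standard basis,
with $a_i\ge0$.

Each curve counted is transversal to the $E_i$. Its image in $\PP^2$ is an immersed
curve with $ma_i$ branches at the $i$-th center. Its normal bundle, twisted down by
$\bw$ and by the points on all these branches, is $\NN_f(-\bw)$ and has no cohomology.
Replace the $i$-th center by $ma_i$ general points near it. By the implicit function
theorem, the curve deforms to one through the new points, for every way of matching them
with the branches. Hence
$$N_g(m\beta)\prod_i(ma_i)!\le N_{md,g}\ ,$$
where $N_{e,g}$ counts plane curves of degree $e$ and genus $g$ through $3e-1+g$ general
points. The genus $g$ Gromov--Witten potential of $\PP^2$ converges near the large
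radius limit \cite[Corollary 1.2]{CI}, that is, $N_{e,g}\le C^e(3e-1+g)!$ for fixed $g$
(see \cite{GTX} for finer asymptotics). Stirling's formula completes the proof.
\proofend

\subsection{Proof of Theorem \ref{t2}}

Put $m_0=(n-1)P$. If $m\equiv m_1\bmod m_0$ and $r_0(m_1\beta)\in\Z$, then
$r_0(m\beta)\equiv r_0(m_1\beta)\bmod P$. Consider the residues modulo $m_0$ of those
$m_1$ for which the real branch of some real balanced curve of class $m_1\beta$ meets
$F$. For each of these finitely many residues fix one such curve. Proposition
\ref{lower} and Lemma \ref{upper} give (ii) for all large $m$ with these residues.

Suppose that $R_0(m\beta,\bw)>0$ for some generic $\bw\in F^r$. A real curve through
$\bw$ is smooth at these real points. So its normalization is a real balanced curve
whose real branch meets $F$. Thus (i) holds for all $m$ with the other residues.
\proofend

\subsection{Real balanced curves on rational surfaces}

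On a surface, every immersion $f:\PP^1\to X$ of anticanonical degree $k+1\ge2$ is
balanced of capacity $k$.

\begin{lemma}\label{seed}
Let $X$, $F$ and $D$ be as in Theorem \ref{t1}. Then condition {\rm (B)} holds for
$\beta=D$. If $X$ is the plane blown up at distinct real points, then for every large
$m$ the class $mD$ contains a real balanced curve.
\end{lemma}

{\bf Proof}. Let $p\in F$. As $X$ is rational over $\C$, there is a complex very free
curve $\Gamma$ through $p$ \cite[IV.3.9]{K1}. Since $D$ is interior to $\Fr(X)$, we have
$jD=[\Gamma]+\sum_i[\Gamma_i]$ for some $j\ge1$ and some free curves $\Gamma_i$. Here
$\Gamma^2>0$ and $\Gamma_i$ is nef, so $\Gamma\Gamma_i>0$ by the Hodge index theorem. A
general deformation of a free curve avoids any given finite set. So we can attach the
$\Gamma_i$ to $\Gamma$ at distinct points other than $p$, and obtain a tree $T$ of
rational curves.

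Take a copy of $\PP^1$ contracted to $p$, with a real marked point $t_0$. Attach to it
$T$ and the conjugate tree at two conjugate points. This gives a real map $f_*$ of class
$2jD$ from a nodal curve of genus $0$. The bundle $f_*^*TX$ is globally generated on
each component, and ample on $\Gamma$ and $\overline\Gamma$. Hence
$$H^1\big(f_*^*TX(-t_0-t_1-\bar t_1)\big)=0$$
for a general point $t_1$ of $\Gamma$.

In particular, the deformations of $f_*$ sending $t_0$ to $p$ are unobstructed. Among
them there is a real map $f:\PP^1\to X$, and $H^1(f^*TX(-3))=0$ by semicontinuity. So
both summands of $f^*TX$ have degree at least $2$. Therefore, while $f(t_0)=p$ stays
fixed, the derivative of $f$ at any given point can be varied freely. Vanishing of the
derivative at a given point has codimension $2$, and the maps which are not immersions
lie in a proper subvariety. Real points are Zariski dense near the smooth real point
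$f$. Thus a general real deformation of $f$ with $f(t_0)=p$ is an immersion. Its
anticanonical degree is at least $4$, which proves (B).

Let $X$ be the plane blown up at distinct real points, and let $p$ be a general real
point. The classes $L$ and $L-E_i$ form a basis of $\Pic(X)$, and each contains a real
free curve whose real branch passes through $p$. Let $G$ be the sum of some of these
classes with $G\equiv mD\bmod2$. Finitely many free classes generate $\Pic(X)$ as a group
and span a cone with $D$ in its interior. The semigroup they generate contains every
lattice point lying deep enough in this cone. So, for large $m$, we can write
$(mD-G)/2=[\Gamma]+\sum_i[\Gamma_i]$. Repeat the construction, attaching in addition the
curves that make up $G$ at real points of the contracted component.
\proofend

\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

By Lemma \ref{seed}, Proposition \ref{lower} applies. Take any curve $f_0$ as in (B), of
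class $m_1D$ say. We may assume that $m_1$ is divisible by $P$, since $j$ in the proof of
Lemma \ref{seed} can be replaced by any of its multiples. For $m$ divisible by $m_0=P$
we then have $r_g(mD)\equiv k_0+g\bmod P$. So (\ref{e1}) follows from Proposition
\ref{lower} and Lemma \ref{upper}. If $X$ is the plane blown up at distinct real points,
then $F=\R X$, and Lemma \ref{seed} provides a curve $f_0$ for every residue of $m$
modulo $P$. This proves the theorem.

For the corollary, choose $\lambda>0$ such that, for all small $\eta$, every ball of
radius between $\eta/2$ and $2\eta$ has $\mu$-measure between $2\lambda\eta^2$ and
$\eta^2/2\lambda$. Fix such an $\eta\le\eta_0$ and a finite $\eta/2$-net in $F$. Each
ball of radius $\eta$ contains a ball of radius $\eta/2$, and lies in a ball of radius
$3\eta/2$, both centered at a point of the net. So $(\lambda,\eta)$-uniformity follows
from finitely many inequalities on the empirical measure, which $\mu$ satisfies with
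room to spare. They hold for all large $m$ if the empirical measures converge to $\mu$.
For independent points they fail with exponentially small probability, by Hoeffding's
inequality. Non-generic collections have measure zero.
\proofend

\subsection{Proof of Proposition \ref{cone}}

For the quadric, and for the plane blown up at no more than two points, the nef cone is
generated by free classes. So let $X$ be the plane blown up at $\ell\ge3$ points. Let $W$
be the group generated by the reflections in the classes
$$\alpha_0=L-E_1-E_2-E_3,\qquad\alpha_i=E_i-E_{i+1}\quad(1\le i<\ell)\ .$$
We use two classical facts. First, for every $w\in W$, the classes
$wL,wE_1,\dots,wE_\ell$ form the standard basis for some birational morphism
$X\to\PP^2$ \cite{N,DO}. In particular, $wL$ and $w(L-E_1)$ are free classes. Second, if
$G\alpha_i\ge0$ for all $i$, then $wG-G$ is a non-negative combination of the $\alpha_i$
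for every $w\in W$ \cite[Proposition 3.12]{Kac}.

The ample classes with $K_XD<0$ form an open cone. Hence it suffices to show that each
integral class $D$ of this kind lies in the closure of $\Fr(X)$. By duality, it is
enough to prove that $GD\ge0$ for every $G\in\Pic(X)\otimes\R$ which is non-negative on
all $wL$ and $w(L-E_1)$.

Change the basis by an element of $W$ so that $DL$ is minimal and the multiplicities are
ordered. Then $D=dL-\sum a_iE_i$, where
$$a_1\ge\dots\ge a_\ell>0,\qquad a_1+a_2+a_3\le d,\qquad\sum a_i<3d\ .$$
In particular, $D\alpha_i\ge0$ for all $i$.

We may replace $G$ by $G+\eps L$ and let $\eps\to0$ at the end. There are only finitely
many classes $wL$ with $L\cdot wL$ below a given bound. So $G\cdot wL$ now attains its
minimum. Hence the orbit $WG$ contains a class $G_0=eL-\sum b_iE_i$ with
$G_0\alpha_i\ge0$ for all $i$. By the second fact, $GD\ge G_0D$. We have
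$$b_1\ge\dots\ge b_\ell,\qquad e\ge\max(0,\ b_1,\ b_1+b_2+b_3)\ .$$
If $b_3\ge0$, then
$$\sum a_ib_i=\sum a_i(b_i-b_3)+b_3\sum a_i\le d(b_1+b_2-2b_3)+3db_3\le de\ .$$
If $b_3<0$, then $\sum a_ib_i\le(a_1+a_2)\max(b_1,0)\le de$. In both cases
$G_0D\ge0$.
\proofend

\bigskip
\centerline{\bf Index of notations}

$$
\begin{array}{lllll}
r_g(\beta),\ \NN_f & \mbox{Section \ref{numbers}} & \qquad &
\mbox{block, end, site, junction} & \mbox{Section \ref{defs}}\\
N_g(\beta),\ R_g(\beta,\bw) & \mbox{Section \ref{numbers}} & &
\mbox{$\delta$-regular, $(\delta,\eps)$-scheme} & \mbox{Section \ref{defs}}\\
\mbox{balanced, capacity} & \mbox{Section \ref{numbers}} & &
\mbox{neck} & \mbox{Section \ref{necks}}\\
\mbox{domain, $(\lambda,\eta)$-uniform} & \mbox{Section \ref{uniform}} & &
\mbox{box, type, unit, load},\ P & \mbox{Section \ref{boxes}}\\
\Fr(X),\ \mbox{condition (B)} & \mbox{Section \ref{main}} & &
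S,\ n_x,\ \mbox{tube} & \mbox{Section \ref{graph}}
\end{array}
$$

\end{document}
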